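\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Translation along a curve and strict homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Panin's theorem that, over any field, the Nisnevich
sheaves attached to a Panin--Smirnov cohomology theory are strictly homotopy
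invariant. The only geometric step is a translation along the curve
$(t,t^N,t^{N^2},\dots)$ in arbitrary \'etale coordinates, followed by Hensel's
lemma.

A rescaling of this curve gives the moving lemma and the exactness of the Cousin
complex on semi-local schemes as well. One argument covers all ground fields. It
needs no Bertini theorem, no nice triples, and no appeal to Gabber's presentation
lemma.
\end{abstract}

\section{Main results}

Throughout, $k$ is an arbitrary field and $A\colon SmOp/k\to Gr\text{-}Ab$ is a
cohomology theory as defined by Panin and Smirnov \cite{PS}; the axioms are
recalled in Section~\ref{s:moving}. Our purpose is to simplify the proof of the
following theorem of Panin \cite[Thm.~1.1]{P}.

\begin{thm}\label{t:main}
The Nisnevich sheafification $\cA^n_{\Nis}$ of $X\mapsto A^n(X)$ is strictly
homotopy invariant. That is, for all $X\in Sm/k$, $n\in\mathbb Z$ and $i\ge0$ the
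pull-back
\[
H^i_{\Nis}(X,\cA^n_{\Nis})\longrightarrow H^i_{\Nis}(\Aff^1\times X,\cA^n_{\Nis})
\]
is an isomorphism.
\end{thm}

As usual, this is deduced from the local exactness of the Cousin complex. In the
next two theorems $X$ is a smooth irreducible quasi-projective $k$-variety, and
$\can\colon U\to X$ is of one of two kinds:
\begin{itemize}
\item[(H)] $U=\Spec\cO^h_{X,x}$ is the henselization at a point $x\in X$;
\item[(S)] $U=\Spec\cO_{X,\bx}$ is the semi-local scheme of a finite set
$\bx\subset X$.
\end{itemize}
The points need not be closed.

\begin{thm}\label{t:cousin}
Let $\eta$ be the generic point of $U$. In both cases, and for every $n$, the
Cousin complex
\[
0\to A^n(U)\to A^n(\eta)\to\bigoplus_{u\in U^{(1)}}A^{n+1}_u(U)
\to\bigoplus_{u\in U^{(2)}}A^{n+2}_u(U)\to\cdots
\]
is exact.
\end{thm}

Case (S) is \cite[Thm.~9.1]{P}. Both cases come from a geometric statement whose
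shape is taken from \cite[Thm.~1.2]{P}.

\begin{thm}[Geometric]\label{t:geom}
Let $Z\subset X$ be closed of codimension $\ge c$, where $c\ge1$. In both cases
there are a closed subscheme $W\subset\Aff^1_U$ and $k$-morphisms
\[
\Aff^1_U\xleftarrow{\ \tau\ }Y\xrightarrow{\ p\ }X,\qquad \delta\colon U\to Y
\]
such that
\begin{itemize}
\item[\rm(i)] $\tau$ is \'etale and quasi-affine, $\tau^{-1}(W)\to W$ is an
isomorphism, and $\tau^{-1}(W)=p^{-1}(Z)$ as sets;
\item[\rm(ii)] $p\circ\delta=\can$, and $\tau\circ\delta$ is the zero section $i_0$;
\item[\rm(iii)] $W$ is finite over $U$ and has codimension $\ge c$ in $\Aff^1_U$.
\end{itemize}
\end{thm}

\emph{Theorem~\ref{t:main} uses only case {\rm(H)}.} In that case we do not look
for a projection of $X$ that is well placed with respect to $Z$. We take any
\'etale coordinates $\pi$ and solve the equation
\[
\pi(x')=\pi(u)+(t,t^N,t^{N^2},\dots)
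\]
for $x'$. In case (S) we first multiply $X$ by an affine space, and we rescale the
curve so that it returns to the origin whenever it points in a bad direction.
These two steps dispose of the usual difficulties over finite fields.

Over infinite fields Theorem~\ref{t:cousin} is due to Gabber \cite{G} and to
Colliot-Th\'el\`ene, Hoobler and Kahn \cite{CHK}, building on Quillen's method
\cite{Q}; for the application to homotopy sheaves see Morel \cite{M}. Over finite
fields Panin \cite{P} uses Poonen's Bertini theorems, elementary fibrations, and
finite \'etale covers of nice triples chosen by counting points. Hogadi and
Kulkarni \cite{HK} instead prove Gabber's lemma over finite fields, by an
induction on dimension and a sieve in the plane.

It is known that henselization makes presentation lemmas easier. Schmidt and
Strunk \cite{SS} obtain Nisnevich-local Gersten resolutions from such a lemma.
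The closest antecedent of case (H) is Druzhinin's argument \cite[Sect.~2]{D}. He
fibres $X$ in curves by choosing functions one at a time, gets a last coordinate
from a primitive element, and applies Zariski's main theorem and Nakayama's lemma.
Translation makes all these steps unnecessary. A henselian presentation using
\'etale coordinates and monomial weights also occurs in \cite[Lemma~4.1]{MH}.

Several other ingredients are borrowed. The monomial curve is Nagata's device
from the proof of Noether normalization. Moving by translation is familiar for
algebraic cycles \cite{B,K}. The formal arguments of
Sections~\ref{s:moving}--\ref{s:strict} are those of \cite{CHK} and \cite{P},
written out for completeness. The sources of the two lemmas needed in case (S)
are given next to them. What is offered as new is the proof of
Theorem~\ref{t:geom}.

Section~\ref{s:constr} proves case (H) of Theorem~\ref{t:geom}.
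Section~\ref{s:moving} turns Theorem~\ref{t:geom} into a moving lemma.
Theorems~\ref{t:cousin} and~\ref{t:main} are derived in Sections~\ref{s:cousin}
and~\ref{s:strict}. The Appendix proves case (S) of Theorem~\ref{t:geom}; a reader
who wants only Theorem~\ref{t:main} can omit it.

\section{The main construction}\label{s:constr}

\begin{defn}
Let $0\ne f\in k[y]=k[y_1,\dots,y_r]$. A curve $\gamma\in k[t]^r$ is
\emph{adapted} to $f$ if $\gamma(0)=0$ and the leading coefficient of
$f(y+\gamma(t))$, as a polynomial in $t$, lies in $k^\times$.
\end{defn}

If $\gamma$ is adapted to $f$, then for every morphism $\sigma\colon U\to\Aff^r$
the subscheme of $\Aff^1_U$ given by $f(\sigma(u)+\gamma(t))=0$ is finite over $U$.

\begin{lem}\label{l:nagata}
If $N>\deg f$, then $v(t)=(t,t^N,\dots,t^{N^{r-1}})$ is adapted to $f$.
\end{lem}

\begin{proof}
For a monomial $y^a$ of $f$, the polynomial $(y+v(t))^a$ is monic in $t$ of degree
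$\nu(a)=\sum a_iN^{i-1}$. These degrees are distinct, since all $a_i<N$.
\end{proof}

We use two standard forms of Hensel's lemma \cite[Tags 04GG, 04GH]{St}. A finite
scheme over a henselian local scheme is a disjoint union of henselian local
schemes. An \'etale morphism to a henselian local scheme has a section through
any rational point of its closed fibre.

\begin{proof}[Proof of Theorem~\ref{t:geom} in case {\rm(H)}]
If $x\notin Z$, take $W=\emptyset$, $Y=\Aff^1_U$ and $p=\can\circ\pr$. Suppose
$x\in Z$. After shrinking $X$, it is affine and has an \'etale morphism
$\pi\colon X\to\Aff^d$. Choose a polynomial $f\neq0$ vanishing on $\pi(Z)$, take
$v$ from Lemma~\ref{l:nagata}, and put
\[
\varphi\colon\Aff^1_U\to\Aff^d,\qquad \varphi(t,u)=\pi(\can(u))+v(t).
\]
Let $Y$ be the fibre product of $\varphi$ and $\pi$, let $\tau$ and $p$ be its
projections, and let $\delta=(i_0,\can)$. Then $\tau$ is \'etale and (ii) holds.
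The morphism $\varphi$ is flat, because $\pi\circ\can$ is flat and
$(t,y)\mapsto(t,y+v(t))$ is an automorphism. So $p$ is flat, and $p^{-1}(Z)$ has
codimension $\ge c$ in $Y$.

The scheme $D=\{f\circ\varphi=0\}$ is finite over $U$. Hence its connected
component $D_0$ through $(0,x)$ is henselian local, and $\tau$ has a section
$s\colon D_0\to Y$ through $\delta(x)$. As $\tau$ is \'etale, $s(D_0)$ is open in
$\tau^{-1}(D)$. Delete the closed set $\tau^{-1}(D)\setminus s(D_0)$ from $Y$. This
set misses $\delta(x)$, so it misses $\delta(U)$.

Now $\tau^{-1}(D)$ maps isomorphically onto $D_0$, and it contains the set
$p^{-1}(Z)$. Therefore $W=\tau(p^{-1}(Z))$, with its reduced structure, satisfies
(i) and (iii).
\end{proof}

\section{A moving lemma}\label{s:moving}

A cohomology theory assigns groups $A^n_Z(S)$, $n\in\mathbb Z$, to each smooth $S$
and closed $Z\subset S$. A morphism $g\colon S'\to S$ with $g^{-1}(Z)\subset Z'$
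induces $g^*\colon A_Z(S)\to A_{Z'}(S')$, functorially. One writes $A(S)=A_S(S)$.
There are three axioms.
\begin{itemize}
\item \emph{Localization.} There are natural long exact sequences
\[
\cdots\to A^n_Z(S)\to A^n(S)\to A^n(S\setminus Z)\to A^{n+1}_Z(S)\to\cdots.
\]
\item \emph{Excision.} If $g$ is \'etale and $Z'=g^{-1}(Z)\to Z$ is an isomorphism,
then so is $g^*\colon A_Z(S)\to A_{Z'}(S')$.
\item \emph{Homotopy invariance.} The map $A(S)\to A(\Aff^1_S)$ is an isomorphism.
\end{itemize}
The usual diagram chases (see \cite{PS}) give $A_\emptyset(S)=0$, isomorphisms
$A_Z(S)\cong A_{\Aff^1_Z}(\Aff^1_S)$, and, for $Z_1\subset Z_2$, exact sequences
\begin{equation}\label{e:triple}
\cdots\to A^n_{Z_1}(S)\to A^n_{Z_2}(S)\to A^n_{Z_2\setminus Z_1}(S\setminus Z_1)
\to A^{n+1}_{Z_1}(S)\to\cdots.
\end{equation}
By \eqref{e:triple} and excision, $A_Z(S)$ is additive for disjoint unions of
supports.

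Call a noetherian $k$-scheme \emph{essentially smooth} if it is a filtered limit
of smooth varieties with affine \'etale transition maps. We extend $A$ to such
schemes by direct limits. All the properties above persist.

\begin{lem}\label{l:line}
Let $S$ be essentially smooth, let $T\subset S$ be closed, and let
$W\subset\Aff^1_T$ be closed and finite over $S$. Then
$A_W(\Aff^1_S)\to A_{\Aff^1_T}(\Aff^1_S)$ is zero.
\end{lem}

\begin{proof}
By homotopy invariance, all sections of $\Aff^1_S\to S$ induce the same isomorphism
$A_{\Aff^1_T}(\Aff^1_S)\to A_T(S)$. The set $W$ is closed in $\Pro^1_S$, so by
excision any class in $A_W(\Aff^1_S)$ extends to $A_W(\Pro^1_S)$. Let $\beta$ be
the image of the extension in $A_{\Pro^1_T}(\Pro^1_S)$. It suffices to show that
$\beta|_{t=1}=0$. The sections $1$ and $\infty$ both lie in the affine line
$\Pro^1\setminus\{0\}$, so $\beta|_{t=1}=\beta|_{t=\infty}$. The latter is zero
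because $W$ misses $\infty$.
\end{proof}

\begin{thm}[Moving lemma]\label{t:moving}
In the situation of Theorem~\ref{t:geom} there is a closed subset $Z'\subset U$ of
codimension $\ge c-1$, containing $\can^{-1}(Z)$, such that
$\can^*\colon A_Z(X)\to A_{Z'}(U)$ is zero.
\end{thm}

\begin{proof}
Let $Z'$ be the image of $W$ in $U$. By (iii) it is closed of codimension
$\ge c-1$, and it contains $i_0^{-1}(W)=\can^{-1}(Z)$. Let $\alpha\in A_Z(X)$. By
(i) and excision, $p^*\alpha=\tau^*\beta$ for some $\beta\in A_W(\Aff^1_U)$.
Applying $\delta^*$ gives $\can^*\alpha=i_0^*\beta$. By Lemma~\ref{l:line}, $\beta$
vanishes in $A_{\Aff^1_{Z'}}(\Aff^1_U)$. So $i_0^*\beta$ vanishes in $A_{Z'}(U)$.
\end{proof}

\begin{rem}
The form of the moving lemma for motivic spaces \cite[Sect.~8]{P} also follows,
though we do not need it. The morphism $\Aff^1\setminus\{1\}\to\Aff^1$,
$t\mapsto t^2/(t-1)$, is finite and flat and fixes $0$. Pull back $Y$, $W$ and
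$\delta$ along it, and regard the result as lying over $\Aff^1_U$. Conditions
(i)--(iii) still hold, and now $W$ misses $t=1$. The morphism of Nisnevich sheaves
\[
\Aff^1_U/\Aff^1_{U\setminus Z'}\to\Aff^1_U/(\Aff^1_U\setminus W)
\cong Y/(Y\setminus p^{-1}(Z))\to X/(X\setminus Z)
\]
is then the canonical map at $t=0$ and is constant at the base point at $t=1$.
\end{rem}

\section{The Cousin complex}\label{s:cousin}

Let $S$ be essentially smooth. For $x\in S$ put $A_x(S)=A_{\{x\}}(\Spec\cO_{S,x})$.
Put $F^m_c(S)=\varinjlim A^m_Z(S)$, where $Z$ runs over the closed subsets of
codimension $\ge c$; thus $F^m_0=A^m$. In \eqref{e:triple}, pass to the limit over
$Z_1$ of codimension $\ge c+1$ and $Z_2$ of codimension $\ge c$. By additivity we
get exact sequences
\begin{equation}\label{e:couple}
\cdots\to F^m_{c+1}(S)\to F^m_c(S)\to\bigoplus_{x\in S^{(c)}}A^m_x(S)
\to F^{m+1}_{c+1}(S)\to\cdots.
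\end{equation}
Fix $n$. The Cousin complex $C^\bullet(S)$ has terms
$C^c(S)=\bigoplus_{x\in S^{(c)}}A^{n+c}_x(S)$, differentials
$C^c(S)\to F^{n+c+1}_{c+1}(S)\to C^{c+1}(S)$, and augmentation $A^n(S)\to C^0(S)$.
All of this is contravariant for flat morphisms.

These constructions commute with the limit $U=\varprojlim X'$ over the affine
irreducible neighbourhoods $X'$ that define $U$ (\'etale in case (H), open in case
(S)). Indeed, $U\to X'$ preserves the codimension of points. So a closed subset of
codimension $\ge c$ in $U$ lies in the preimage of one in $X'$, namely the closure
of its image.

\begin{proof}[Proof of Theorem~\ref{t:cousin}]
Let $c\ge0$. Each element of $F^m_{c+1}(U)$ comes from some $A^m_Z(X')$ with $Z$ of
codimension $\ge c+1$. By Theorem~\ref{t:moving}, applied to $X'$, it dies in
$F^m_c(U)$. So \eqref{e:couple} breaks into short exact sequences
\[
0\to F^{n+c}_c(U)\to C^c(U)\to F^{n+c+1}_{c+1}(U)\to0 .
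\]
Splicing them gives the theorem.
\end{proof}

\begin{cor}\label{c:resolution}
For $X\in Sm/k$, the presheaves $V\mapsto C^\bullet(V)$ form a resolution of
$\cA^n_{\Nis}$ by acyclic sheaves on the small Nisnevich site of $X$. Hence
$H^i_{\Nis}(X,\cA^n_{\Nis})=H^i(C^\bullet(X))$, compatibly with flat pull-backs.
\end{cor}

\begin{proof}
Let $x\in X^{(c)}$. A finite separable extension $L/k(x)$ determines functorially a
local finite \'etale scheme $S_L$ over $\Spec\cO^h_{X,x}$ with residue field $L$.
Let $G_x(L)$ be the group $A^{n+c}$ of $S_L$ with support in the closed point.
Extended additively, $G_x$ is a Nisnevich sheaf on $\Spec k(x)$. If $V\to X$ is
\'etale and $x'\in V$ lies over $x$, then $S_{k(x')}=\Spec\cO^h_{V,x'}$, so
$A^{n+c}_{x'}(V)=G_x(k(x'))$ by excision. Thus
\[
C^c=\bigoplus_{x\in X^{(c)}}(i_x)_*G_x,\qquad i_x\colon\Spec k(x)\to X .
\]
Nisnevich covers of \'etale $k(x)$-schemes split, so $G_x$ has no higher cohomology
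and no higher direct images. Nisnevich cohomology of a noetherian scheme commutes
with direct sums. Hence $C^c$ is an acyclic sheaf.

The stalks of $0\to\cA^n_{\Nis}\to C^\bullet$ are the complexes of
Theorem~\ref{t:cousin} in case (H), so they are exact.
\end{proof}

\section{Strict homotopy invariance}\label{s:strict}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Corollary~\ref{c:resolution} we must show that
$\pr^*\colon C^\bullet(X)\to C^\bullet(\Aff^1_X)$ is a quasi-isomorphism. Each
summand of either complex lies over a point of $X$. Filter both complexes by the
codimension of that point. These are finite filtrations by subcomplexes, since the
differential takes the summand at a point into the summands at its
specializations.

Over $x\in X^{(c)}$ lie the generic point $\xi$ of $\Aff^1_x$, of codimension $c$,
and the closed points $z$ of $\Aff^1_x$, of codimension $c+1$. Passing to graded
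pieces, we are reduced to the exactness of
\begin{equation}\label{e:fibre}
0\to A^m_x(X)\to A^m_\xi(\Aff^1_X)\to\bigoplus_z A^{m+1}_z(\Aff^1_X)\to0 .
\end{equation}
Let $S=\Spec\cO_{X,x}$ and let $W$ be a finite set of closed points of $\Aff^1_x$.
By Lemma~\ref{l:line} with $T=\{x\}$, the sequence \eqref{e:triple} for
$W\subset\Aff^1_x$ breaks into short exact sequences
\[
0\to A^m_{\Aff^1_x}(\Aff^1_S)\to A^m_{\Aff^1_x\setminus W}(\Aff^1_S\setminus W)
\to A^{m+1}_W(\Aff^1_S)\to0 .
\]
The first term is $A^m_x(X)$ by homotopy invariance. The direct limit over $W$ is
\eqref{e:fibre}.
\end{proof}

Case (S) adds the Zariski statements of \cite[Sect.~10]{P}.

\begin{cor}
Let $\cA^n_{\Zar}$ be the Zariski sheafification of $A^n$. For all $X\in Sm/k$ and
$i\ge0$ one has $H^i_{\Zar}(X,\cA^n_{\Zar})=H^i_{\Nis}(X,\cA^n_{\Nis})$. So these
Zariski cohomology groups are homotopy invariant too.
\end{cor}

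\begin{proof}
By case (S) of Theorem~\ref{t:cousin}, $C^\bullet$ is a flasque resolution of
$\cA^n_{\Zar}$ on $X$. Hence both sides equal $H^i(C^\bullet(X))$.
\end{proof}

\section{Appendix: proof of Theorem~\ref{t:geom} in case (S)}

The first lemma replaces Hensel's lemma. It is a variant of the reduction to
affine space of Lindel and Ojanguren \cite{L,O}; compare \cite[Sect.~2]{HK}. Its
first step is Quillen's lemma \cite[\S7, Lemma~5.12]{Q}. The extra factor
$\Aff^m$ keeps the given points distinct and preserves their residue fields,
whatever $k$ is.

\begin{lem}\label{l:embed}
Let $X$ be smooth, affine and irreducible of dimension $d\ge1$. Let $Z\subsetneq X$
be closed and let $\bx$ be a finite set of closed points. Fix a closed embedding
$e\colon X\to\Aff^m$ and put
\[
r=d+m,\qquad s=(\id,e)\colon X\to X\times\Aff^m,\qquad \tilde Z=Z\times\Aff^m .
\]
Then there are an open neighbourhood $X'\subset X\times\Aff^m$ of $s(\bx)$, an open
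$V\subset\Aff^r$, a closed $T\subset V$ and an \'etale morphism $\pi\colon X'\to V$
such that $\pi^{-1}(T)=\tilde Z\cap X'$ and $\pi^{-1}(T)\to T$ is an isomorphism.
\end{lem}

\begin{proof}
\emph{Step 1: there is $g\colon X\to\Aff^{d-1}$, smooth at $\bx$ and finite on $Z$.}
By the Chinese remainder theorem choose $l_1,\dots,l_{d-1}\in k[X]$ whose
differentials are independent at each point of $\bx$. By Noether normalization
choose $w_1,\dots,w_{d-1}\in k[X]$ such that $k[Z]$ is a finite $k[w]$-module.
Replacing each $w_i$ by a non-constant polynomial in $w_i$, we may assume that the
$w_i$ vanish on $\bx$.

Choose finitely many generators $b_j$ of this module and write
$l_ib_j=\sum_{j'}Q_{ijj'}(w)b_{j'}$. Take $M\ge2$ larger than every
$\deg Q_{ijj'}$, and put $g_i=l_i+w_i^M$. Then $dg_i=dl_i$ at $\bx$, so $g$ is
smooth there. Moreover
\[
w_i^Mb_j=g_ib_j-\sum_{j'}Q_{ijj'}(w)b_{j'} .
\]
By induction on the degree in $w$, the elements $w^ab_j$ with all $a_i<M$ therefore
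generate $k[Z]$ over $k[g]$.

\emph{Step 2: the last coordinate.}
The morphism $q=g\times\id\colon X\times\Aff^m\to\Aff^{r-1}$ is finite on
$\tilde Z$ and smooth of relative dimension one at $s(\bx)$. Since $qs=(g,e)$ is a
closed embedding, the fibres $C_x=q^{-1}(qs(x))$, $x\in\bx$, are disjoint, and
$s(x)$ has the same residue field as $qs(x)$.

By the Chinese remainder theorem choose a function $h$ on $X\times\Aff^m$ which, on
each $C_x$, is a local parameter at $s(x)$ and equals $1$ at the finitely many
other points of $C_x\cap\tilde Z$. Then $\pi=(q,h)$ is \'etale at $s(\bx)$ and
finite on $\tilde Z$. The scheme-theoretic fibre of $\tilde Z$ over $\pi s(x)$ is
empty if $x\notin Z$. Otherwise it is the reduced point $s(x)$, which maps
isomorphically to $\pi s(x)$.

\emph{Step 3: shrinking.}
By Nakayama's lemma, $\pi|_{\tilde Z}$ is a closed embedding over an open
neighbourhood $V$ of $\pi s(\bx)$. The points of $\tilde Z$ where $\pi$ is not
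\'etale have a closed image that misses $\pi s(\bx)$; remove it from $V$. Put
$T=\pi(\tilde Z)\cap V$, and let $X''$ be the \'etale locus of $\pi$ in
$\pi^{-1}(V)$. Then $\tilde Z\cap X''$ is the image of a section of the \'etale
morphism $X''\times_VT\to T$, so it is open in $X''\times_VT$. Let $X'$ be obtained
from $X''$ by deleting the rest of $X''\times_VT$. By the description of the fibres
in Step~2, no point of $s(\bx)$ is deleted.
\end{proof}

The second lemma replaces general position. The idea of multiplying by a
polynomial that vanishes on a projection of a codimension two set is due to Gromov
and Winkelmann; see \cite[Lemma~6]{W}. By the dimension of a subset of $\bar k^r$
we mean that of its Zariski closure. A subset of dimension $<r$ lies in the zero
set of a non-zero polynomial over $k$, as one sees by taking a norm.

\begin{lem}\label{l:curve}
Let $0\ne f\in k[y_1,\dots,y_r]$, and let $B\subset\bar k^r\setminus\{0\}$ have
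dimension $\le r-2$. Then some curve $\gamma\in k[t]^r$ adapted to $f$ satisfies
$\gamma(\bar k)\cap B=\emptyset$.
\end{lem}

\begin{proof}
The cone $\bar k\cdot B$ has dimension $<r$. A curve adapted to a multiple of $f$
is adapted to $f$. So we may assume that $f$ is non-constant and vanishes on this
cone. With $v$ and $\nu$ as in Lemma~\ref{l:nagata}, put
\[
P(t)=f(v(t)),\qquad \gamma(t)=P(t)\,v(t).
\]
Suppose $\gamma(t_0)\in B$. Then $P(t_0)\ne0$, since $0\notin B$. So $v(t_0)$ lies
on the cone, which gives $P(t_0)=0$, a contradiction.

For a monomial $y^a$ of $f$, the polynomial $(y+\gamma(t))^a$ has leading
coefficient in $k^\times$ and degree $|a|\deg P+\nu(a)$ in $t$. For $a\neq0$ the
numbers $\nu(a)$ are distinct and lie in $[1,\deg P]$. So the corresponding degrees
are positive and distinct modulo $\deg P$. Hence $\gamma$ is adapted to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geom} in case {\rm(S)}]
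We may assume that $X$ is affine and $Z\neq\emptyset$, so $c\le d=\dim X$.
Conditions (i)--(iii) survive localization of $U$. So we may replace each point of
$\bx$ by a closed specialization. Apply Lemma~\ref{l:embed}, and put
$X_0=s^{-1}(X')$ and $\sigma=\pi s\colon X_0\to V$. Let $\bar T$ be the closure of
$T$ in $\Aff^r$. Then $\dim T\le r-c$. The closed set
$\partial T=\bar T\setminus T$ has dimension $\le r-2$ and misses $V$.

\emph{Choice of the curve.} Consider
\[
\mu\colon X_0\times T\to\Aff^r,\qquad \mu(u,z)=z-\sigma(u).
\]
Its source has dimension $\le d+r-c$. So for $j=1,2$ the constructible set
\[
E_j=\{a\in\bar k^r:\ \dim\mu^{-1}(a)\ge d-c+j\}
\]
has dimension $\le r-j$. Also $0\notin E_2$, because $\mu^{-1}(0)\cong Z\cap X_0$.
Let $B$ be the union of $E_2$ and the set of differences $b-\sigma(x)$, where $b$
and $x$ are $\bar k$-points of $\partial T$ and of $\bx$. Then $\dim B\le r-2$ and
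$0\notin B$. Choose $f\ne0$ vanishing on $\bar T$ and on $E_1$, take $\gamma$ from
Lemma~\ref{l:curve}, and put
\[
\varphi\colon\Aff^1\times X_0\to\Aff^r,\qquad\varphi(t,u)=\sigma(u)+\gamma(t).
\]
Write $\varphi_U$ for its restriction to $\Aff^1_U$, and let $W=\varphi_U^{-1}(T)$.

\emph{Condition {\rm(iii)}.}
Since $\gamma$ is adapted to $f$, the scheme $\varphi_U^{-1}(\bar T)$ is finite over
$U$. Its closed subset $\varphi_U^{-1}(\partial T)$ has no point over $\bx$, because
$\gamma$ avoids $B$. That subset is therefore empty. So $W=\varphi_U^{-1}(\bar T)$
is closed in $\Aff^1_U$ and finite over $U$.

The fibre of $\varphi^{-1}(T)$ over $t_0\in\bar k$ is $\mu^{-1}(\gamma(t_0))$. It
has dimension $\le d-c+1$, because $\gamma$ avoids $E_2$. It has dimension
$\le d-c$ unless $t_0$ is one of the finitely many roots of the non-zero polynomial
$f(\gamma(t))$. Hence $\dim\varphi^{-1}(T)\le d+1-c$, and $W$ has codimension
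$\ge c$.

\emph{Conditions {\rm(i)} and {\rm(ii)}.}
Let $Y$ be the fibre product of $\varphi_U$ and $\pi\colon X'\to\Aff^r$. Let $\tau$
be the first projection, let $p$ be the composite $Y\to X'\to X$, and let
$\delta=(i_0,s\circ\can)$. Then (ii) holds by construction, and (i) follows from
Lemma~\ref{l:embed} by base change.
\end{proof}

\begin{thebibliography}{CHK}

\bibitem[B]{B} S.~Bloch, \emph{Algebraic cycles and higher $K$-theory},
Adv. Math. 61 (1986), 267--304.

\bibitem[CHK]{CHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn,
\emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem[D]{D} A.~Druzhinin, \emph{Stable connectivity over a base},
arXiv:1911.05014.

\bibitem[G]{G} O.~Gabber, \emph{Gersten's conjecture for some complexes of
vanishing cycles}, Manuscripta Math. 85 (1994), 323--343.

\bibitem[HK]{HK} A.~Hogadi, G.~Kulkarni, \emph{Gabber's presentation lemma for
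finite fields}, J. reine angew. Math. 759 (2020), 265--289; arXiv:1612.09393.

\bibitem[K]{K} W.~Kai, \emph{A moving lemma for algebraic cycles with modulus and
contravariance}, arXiv:1507.07619.

\bibitem[L]{L} H.~Lindel, \emph{On the Bass--Quillen conjecture concerning
projective modules over polynomial rings}, Invent. Math. 65 (1981), 319--323.

\bibitem[M]{M} F.~Morel, \emph{The stable $\mathbb A^1$-connectivity theorems},
$K$-Theory 35 (2005), 1--68.

\bibitem[MH]{MH} \emph{The motivic Hurewicz map and mixed Milnor symbols},
preprint (2026), arXiv:2612.24342.

\bibitem[O]{O} M.~Ojanguren, \emph{Quadratic forms over regular rings},
J. Indian Math. Soc. 44 (1980), 109--116.

\bibitem[P]{P} I.~Panin, \emph{Nice triples and a moving lemma for motivic spaces},
arXiv:1707.01755.

\bibitem[PS]{PS} I.~Panin, A.~Smirnov, \emph{Push-forwards in oriented cohomology
theories of algebraic varieties}, preprint (2000), Sect.~1. See also I.~Panin,
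\emph{Oriented cohomology theories of algebraic varieties}, $K$-Theory 30 (2003),
265--314, Sect.~2.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in
Math. 341 (1973), 85--147.

\bibitem[SS]{SS} J.~Schmidt, F.~Strunk, \emph{A Bloch--Ogus theorem for henselian
local rings in mixed characteristic}, arXiv:1904.02937.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[W]{W} J.~Winkelmann, \emph{Non-degenerate maps and sets},
arXiv:math/0305170.

\end{thebibliography}

\end{document}
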